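# The second-order term in Bayesian persuasion over a noisy channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender commits to an encoding of $n$ i.i.d. states into $\lfloor\rho n\rfloor$ uses of a memoryless channel, and a receiver with a different utility best-responds. Le Treust and Tomala found the limit of the sender's value. We find the next term. Unless the channel satisfies an explicit algebraic coincidence, the loss at blocklength $n$ is $(\lambda\sqrt{\rho V}+o(1))\sqrt{\ln n/n}$, where $V$ is the channel dispersion and $\lambda$ is the marginal value of capacity. The converse is new even for aligned utilities. In particular, it determines the rate of convergence, with its constant, of the optimal bit error rate for uniform bits sent over a binary symmetric channel. Kochman, Ordentlich and Polyanskiy left that rate open.

## 1. Model and results

All alphabets are finite, logarithms are natural, $\|\cdot\|$ is the $\ell_1$ norm, and $h$ is the binary entropy.

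### The model

The state sequence $S\in\mathcal S^n$ is i.i.d. with a full-support law $\mu$. Fix $\rho>0$ and put $k=\lfloor\rho n\rfloor$. The sender commits to a stochastic encoder $S\mapsto X\in\mathcal X^k$. A memoryless channel $W$, with rows $W_x$ and capacity $C>0$, outputs $Y\in\mathcal Y^k$. The receiver then chooses actions $v_1,\dots,v_n$. Player $r$ receives $\frac1n\sum_i\phi_r(S_i,v_i)$, where $r=1$ is the sender and $r=2$ is the receiver.

The receiver plays an exact best reply. Let $u(\beta)$ be the sender's expected payoff at a belief $\beta\in\Delta(\mathcal S)$ when ties are broken against the sender. The sender's value is
$$\Phi_n=\sup_{\text{encoders}}\frac1n\sum_i\mathbb E\,u(P_{S_i|Y}).$$
Let $\Phi_n^+$ be the value when ties are broken in the sender's favour.

A *splitting* is a finite family of weights and beliefs $(p_m,\beta_m)$ with $\sum p_m\beta_m=\mu$. Its *information* is $\sum p_mD(\beta_m\|\mu)$. With $\hat u$ the upper semicontinuous envelope of $u$, define
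$$\Phi(R)=\max\Big\{\sum p_m\hat u(\beta_m):\text{ splittings of information at most }R\Big\}.$$
This function is concave and nondecreasing. Put $c=\rho C$, and let $\lambda\ge0$ be the left derivative of $\Phi$ at $c$.

Let $\mathcal N$ be the set of beliefs that have positive weight in some optimal splitting for $\Phi(c)$. If $\lambda>0$, then $\mathcal N$ is finite and its elements have full support (Lemma 3).

Let $Q$ be the capacity-achieving output law, which has full support once unreachable outputs are deleted. For $W(y|x)>0$, put
$$C_x=D(W_x\|Q)\le C,\qquad \xi(x,y)=\ln\frac{W(y|x)}{Q(y)}-C_x,\qquad V_x=\sum_yW(y|x)\,\xi(x,y)^2 .$$
The *dispersion* $V$ is the minimum of $\sum_xP(x)V_x$ over capacity-achieving input laws $P$.

### Best previous results

The main theorem of Le Treust and Tomala [1] gives the limiting value for $\rho=1$, with approximate best replies and favourable tie-breaking. They strengthened it in [2, Theorem 3.1]: for every $\rho$, with exact and adversarial best replies, $\Phi_n\le\Phi(c)$ and $\Phi_n\to\Phi(c)$. Their extensions [3,4] are also first-order results. I know of no previous determination of the convergence rate for non-aligned utilities.

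When $\phi_1=\phi_2$, the problem is joint source–channel coding with expected distortion. Its convergence rate is a long-standing open problem [6].

- Separate source and channel coding loses $O(\sqrt{\ln n/n})$, a bound that goes back to Pilc [5].
- Kochman, Ordentlich and Polyanskiy [6] proved that every code loses $\Omega(n^{-1/2})$ for uniform bits over a binary symmetric channel, when $\rho>1$ and the limiting distortion is positive. Their method does not cover $\rho<1$, and they leave the correct order open.
- For special source–channel pairs, uncoded transmission loses nothing [9].

The dispersion theorems [7,8] concern a different criterion, the probability of excess distortion.

### The new result

**Definition.** The pair $(W,\mathcal N)$ is *matched* if there are distinct $\nu,\nu'\in\mathcal N$, outputs $y,y'$, inputs $(x_s)_{s\in\mathcal S}$ with $W(y|x_s)>0$, and $\kappa>0$ such that
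$$\frac{\nu'(s)}{\nu(s)}=\kappa\,\frac{W(y'|x_s)}{W(y|x_s)}\qquad\text{for all }s\in\mathcal S.\tag{1}$$
Otherwise it is *unmatched*.

**Theorem 1.**

(a) For every source, channel and pair of utilities,
$$0\le\Phi(c)-\Phi_n\le\big(\lambda\sqrt{\rho V}+o(1)\big)\sqrt{\frac{\ln n}{n}}.$$

(b) If $\lambda>0$ and $(W,\mathcal N)$ is unmatched, then
$$\boxed{\ \Phi_n=\Phi(c)-\big(\lambda\sqrt{\rho V}+o(1)\big)\sqrt{\frac{\ln n}{n}}\ }\tag{2}$$

(c) Suppose every action that is a best reply at some belief is the unique best reply at some belief. Then (a) and (b) also hold for $\Phi_n^+$, and hence for every tie-breaking rule.

If $\lambda V=0$, then (2) already follows from (a). For matched pairs with $\lambda V>0$, we claim only (a).

Being unmatched is generic. Fix $\mu,\phi_1,\phi_2$ and $c$ with $\lambda>0$; this fixes $\mathcal N$. Dividing two instances of (1) gives
$$W(y'|x)W(y|x')=r\,W(y|x)W(y'|x')>0,\tag{3}$$
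where $r\ne1$ is one of the finitely many odds ratios $\nu'(s)\nu(s')/(\nu(s)\nu'(s'))$. Thus the matched channels lie in finitely many algebraic hypersurfaces.

**Corollary 2.** Send $n$ uniform bits through $\lfloor\rho n\rfloor$ uses of a binary symmetric channel with crossover probability $p\in(0,\frac12)$. Let $d_n$ be the least expected bit error rate. Suppose that $d\in(0,\frac12)$ solves $\ln2-h(d)=\rho(\ln2-h(p))$. If $\rho\ne1$, then
$$d_n-d\ \sim\ \frac{\ln\frac{1-p}{p}}{\ln\frac{1-d}{d}}\sqrt{\frac{\rho\,p(1-p)\ln n}{n}}.$$

*Proof.* Take both utilities to be minus the Hamming distance. By strict concavity of $h$, we have $\mathcal N=\{(d,1-d),(1-d,d)\}$. Also $\lambda=1/\ln\frac{1-d}{d}$ and $V=p(1-p)\ln^2\frac{1-p}{p}$. Equation (3) would force $d=p$, that is, $\rho=1$. ∎

For $\rho=1$, uncoded transmission gives $d_n=d$. So the unmatched hypothesis in (b) cannot simply be dropped.

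**Plan.** The main step is Theorem 4: for an unmatched pair, every asymptotically optimal code lets the receiver decode almost all channel inputs. A code that beat (2) would remain asymptotically optimal on a slightly worse channel. Theorem 4 then shows that it would carry almost the same information there, which is more than that channel allows. Sections 2–4 prove this converse, and Section 5 proves achievability.

## 2. The one-letter problem

Cut the simplex by the hyperplanes $\langle\beta,\phi_r(\cdot,v)-\phi_r(\cdot,v')\rangle=0$, for $r=1,2$ and all nonzero difference vectors. This gives finitely many closed full-dimensional polytopes $\Pi_a$, $a\in\mathcal A$, which we call cells.

On the interior of $\Pi_a$, the function $u$ equals a linear function $f_a$. Moreover $u$ is lower semicontinuous, because the best replies at beliefs near $\beta$ are among the best replies at $\beta$. Hence
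$$u(\beta)\le\hat u(\beta)=\max\{f_a(\beta):\beta\in\Pi_a\}.$$
Merging beliefs assigned to the same cell does not increase information. So $\Phi(R)$ is the maximum of $\sum_ap_af_a(\beta_a)$ over splittings with $\beta_a\in\Pi_a$ and information at most $R$. The maximum exists by compactness.

Define $\hat\Phi_n$ as $\Phi_n$ with $\hat u$ in place of $u$. For any encoder, the beliefs $P_{S_i|Y=y}$ with weights $P(y)/n$ form a splitting. Its information is $\frac1n\sum_iI(S_i;Y)\le\frac1nI(S;Y)\le c$. Therefore
$$\Phi_n\le\hat\Phi_n\le\Phi(c).$$

We prove achievability for $\Phi_n$ and the converse for $\hat\Phi_n$. This also gives part (c), as follows. The favourable payoff $u^+$ is upper semicontinuous, so $\hat u\le u^+$. Suppose $v$ is a best reply at $\beta$ and the unique best reply at $\beta'$. Then it is the unique best reply on the segment $(\beta,\beta']$, so $\hat u(\beta)\ge\langle\beta,\phi_1(\cdot,v)\rangle$. Under the hypothesis of (c), therefore, $\hat u=u^+$ and $\hat\Phi_n=\Phi_n^+$.

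The next lemma refines the Lagrangian formulation in [2].

**Lemma 3.** Let $\lambda>0$. There are an affine function $\ell$ with $\ell(\mu)=\Phi(c)-\lambda c$, full-support beliefs $\nu_a\in\Pi_a$, and numbers $g_a\ge0$ such that
$$f_a(\beta)\le\ell(\beta)+\lambda\sum_s\beta(s)\ln\frac{\nu_a(s)}{\mu(s)}-g_a\qquad(\beta\in\Pi_a).\tag{4}$$
Moreover $\mathcal N\subseteq\{\nu_a\}$, and every splitting $(p_a,\nu_a)$ with information $c$ and $\sum p_ag_a=0$ is optimal.

*Proof.* We have $\Phi(R)-\lambda R\le\Phi(c)-\lambda c$ for all $R\ge0$. So the concave envelope of $\hat u-\lambda D(\cdot\|\mu)$ is at most $\Phi(c)-\lambda c$ at the interior point $\mu$. A supporting hyperplane, raised if necessary, gives an affine $\ell\ge\hat u-\lambda D(\cdot\|\mu)$ with the stated value at $\mu$.

The function $F_a=\ell-f_a+\lambda D(\cdot\|\mu)$ is nonnegative and strictly convex on $\Pi_a$. Let $\nu_a$ be its minimizer and $g_a$ its minimum. The minimizer has full support: otherwise the derivative towards a full-support point of $\Pi_a$ would be $-\infty$.

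The difference $F_a(\beta)-g_a-\lambda D(\beta\|\nu_a)$ equals the derivative of $F_a$ at $\nu_a$ in the direction $\beta-\nu_a$. It is therefore nonnegative, which is (4).

Take an optimal splitting, and assign each belief to a cell that attains $\hat u$ there. The mean of $F_a(\beta)$ is at most $\ell(\mu)-\Phi(c)+\lambda c=0$, so each belief of positive weight is some $\nu_a$. Finally, a splitting as in the last assertion has value at least $\sum p_af_a(\nu_a)=\ell(\mu)+\lambda c=\Phi(c)$. ∎

## 3. Nearly optimal codes are decodable

For a sequence $B=(B_1,\dots,B_n)$ of laws, write $B^\otimes$ for their product.

**Theorem 4.** Let $W$ have distinct rows. Let $\mathcal N$ be a finite set of full-support laws on $\mathcal S$ such that $(W,\mathcal N)$ is unmatched. For $n$ in an infinite sequence, suppose we are given:

- a channel $\widetilde W=\widetilde W^{(n)}$ with the same zero entries as $W$, with $\widetilde W^{(n)}\to W$;
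- an arbitrary random pair $(S,X)\in\mathcal S^n\times\mathcal X^k$;
- an output $Y$ whose law given $(S,X)$ is $\prod_j\widetilde W_{X_j}$;
- a map $b:\mathcal Y^k\to\mathcal N^n$.

If
$$\mathbb E\,D\big(P_{S|Y}\,\|\,b(Y)^\otimes\big)=o(n)\qquad\text{and}\qquad I(X;Y|S)=o(n),\tag{5}$$
then $\sum_{j=1}^kH(X_j|Y)=o(n)$.

### Two tools

For any law $R$ on a product set, $D(R\|B^\otimes)\ge\sum_iD(R_i\|B_i)$. Pinsker's inequality and the triangle inequality then give
$$\sum_i\|B_i-B_i'\|^2\le4D(R\|B^\otimes)+4D(R\|B'^\otimes).\tag{6}$$

Next, let $Y$ have independent finite-valued coordinates. Write $Y^\Gamma$ for the vector obtained by independently resampling the coordinates in $\Gamma$. Write $Y^\delta$ when each coordinate is resampled independently with probability $\delta$. For any function $f$,
$$P\big(f(Y)\ne f(Y^\Gamma)\big)=\sum_w\mathbb E\operatorname{Var}\big(\mathbf 1\{f(Y)=w\}\mid Y_{\Gamma^c}\big),\tag{7}$$
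and this quantity is nondecreasing in $\Gamma$.

We use the following form of the Majority Is Stablest theorem of Mossel, O'Donnell and Oleszkiewicz [10, Theorem 4.4].

> For all $\alpha,\delta,\varepsilon\in(0,1)$ there is $\eta>0$ with the following property. Let $Y$ have independent finite-valued coordinates whose nonzero atoms all have probability at least $\alpha$. Let $F$ be $\{0,1\}$-valued, with $\mathbb E\operatorname{Var}(F(Y)\mid Y_{-j})\le\eta$ for every $j$. Then
> $$\mathbb E\,F(Y)F(Y^\delta)\le P(N\le z,\ N'\le z)+\varepsilon,$$
> where $N,N'$ are jointly standard normal with correlation $1-\delta$, and $P(N\le z)=\mathbb EF(Y)$.

**Lemma 5.** Given $\alpha,\theta>0$ and an integer $m$, there is $\omega>0$ such that for each $\delta\in(0,\frac12]$ there is $\eta>0$ with the following property. Let $Y$ be as above and let $f$ take at most $m$ values. If
$$P\big(f(Y)\ne f(Y^{[k]})\big)\ge\theta\qquad\text{and}\qquad P\big(f(Y)\ne f(Y^\delta)\big)\le\omega\sqrt\delta,$$
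then $P(f(Y)\ne f(Y^{\{j\}}))\ge\eta$ for some $j$.

*Proof.* By (7), some indicator $F=\mathbf 1\{f=w\}$ has variance at least $\theta/m$. Its threshold $z$ is thus bounded in terms of $\theta/m$.

Write $N'=(1-\delta)N+\sqrt{2\delta-\delta^2}\,N''$, with $N''$ an independent standard normal. If $z-\sqrt\delta\le N\le z$ and $N''\ge|z|+2$, then $N'>z$. Hence $P(N\le z<N')\ge3\omega\sqrt\delta$ for some $\omega=\omega(\theta,m)>0$.

Apply the quoted theorem with $\varepsilon=\omega\sqrt\delta$. If the conclusion of the lemma failed, (7) would give the theorem's hypothesis. We would obtain $P(F(Y)=1,F(Y^\delta)=0)\ge2\omega\sqrt\delta$, a contradiction. ∎

### Proof of Theorem 4

Resampling is done from the product law of $Y$ given $X$. The nonzero atoms of its coordinates are bounded below uniformly for large $n$. Let $\mathbf i$ be an independent uniform index in $[n]$. Steps 1–4 prove
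$$P\big(b_{\mathbf i}(Y)\ne b_{\mathbf i}(Y^{[k]})\big)\to0.\tag{8}$$
This is trivial if $|\mathcal N|=1$, so assume $|\mathcal N|\ge2$ in those steps. Step 5 deduces the theorem from (8).

**Step 1: resampling few outputs changes few beliefs.** Let $\Gamma$ be a random set that is conditionally independent of $(S,Y)$ given $X$. Suppose $\mathbb E|\Gamma|\le\delta k$ with $\delta\le\frac12$, and put $Y'=Y^\Gamma$. Then $(S,Y')$ has the same law as $(S,Y)$.

By Fano's inequality, both $H(Y'|Y)$ and $H(Y|Y')$ are at most $k(h(\delta)+\delta\ln|\mathcal Y|)$. Furthermore,
$$\mathbb E\,D\big(P_{S|Y,Y'}\|b(Y)^\otimes\big)=\mathbb E\,D\big(P_{S|Y}\|b(Y)^\otimes\big)+I(S;Y'|Y)\le o(n)+H(Y'|Y).$$
The same holds with $Y$ and $Y'$ exchanged. Since $\mathcal N$ is finite, (6) yields
$$P\big(b_{\mathbf i}(Y)\ne b_{\mathbf i}(Y^\Gamma)\big)\le K\delta\ln(1/\delta)+o(1),\tag{9}$$
where $K$ depends only on $\mathcal N$, $\mathcal Y$ and $\rho$.

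**Step 2: influential outputs.** Suppose (8) fails. Pass to a subsequence on which its left side is at least $2\theta>0$. Then, with probability at least $\theta$ over $(\mathbf i,X)$, full resampling changes $b_{\mathbf i}$ with conditional probability at least $\theta$.

Take $\omega$ from Lemma 5, and fix $\delta$ with $K\sqrt\delta\ln(1/\delta)<\omega\theta/2$. By (9) and Markov's inequality, the second hypothesis of Lemma 5 fails with probability less than $\theta/2$ over $(\mathbf i,X)$, for large $n$.

So there is $\eta>0$, independent of $n$, with the following property. For a set of pairs $(i,x)$ of probability at least $\theta/2$, we can choose a coordinate $j(i,x)$ with
$$P\big(b_i(Y)\ne b_i(Y^{\{j(i,x)\}})\mid X=x\big)\ge\eta.\tag{10}$$

We next make $j(\cdot,x)$ boundedly many-to-one. Let $\Gamma(x)$ be the set of coordinates chosen by more than $M$ indices $i$, so that $|\Gamma(x)|\le n/M$. By (10) and the monotonicity of (7),
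$$\eta\,P\big(j(\mathbf i,X)\text{ is defined and lies in }\Gamma(X)\big)\le P\big(b_{\mathbf i}(Y)\ne b_{\mathbf i}(Y^{\Gamma(X)})\big).$$
By (9), the right side is below $\eta\theta/4$ for a large constant $M$ and all large $n$. Discard these pairs. We obtain sets $\mathcal G(x)\subseteq[n]$ such that:

- $P(\mathbf i\in\mathcal G(X))\ge\theta/4$;
- (10) holds for every $i\in\mathcal G(x)$;
- the map $j(\cdot,x)$ is at most $M$-to-one on $\mathcal G(x)$.

**Step 3: choosing a neighbouring output without looking at the source.** Draw $\bar X$ from $P_{X|Y}$, conditionally independently of $(S,X)$ given $Y$. Then $(\bar X,Y)$ has the law of $(X,Y)$. Let $\mathcal G$ denote the event $\{\mathbf i\in\mathcal G(\bar X)\}$. Set $\mathbf j=j(\mathbf i,\bar X)$ on $\mathcal G$, and $\mathbf j=1$ otherwise. Obtain $Y^*$ from $Y$ by resampling coordinate $\mathbf j$ from $\widetilde W_{\bar X_{\mathbf j}}$.

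By construction, $(\mathbf i,\bar X,Y^*)$ has the law of $(\mathbf i,\bar X,Y)$. Also, $(S,X)$ is conditionally independent of $(\mathbf i,\bar X,Y^*)$ given $Y$. Finally, if $Z\subseteq[k]$ is a random set and $\mathbf i$ is independent of $(\bar X,Z)$, then
$$P(\mathcal G,\ \mathbf j\in Z)\le M\,\mathbb E|Z|/n.\tag{11}$$

Write $p_j(x|y)=P(X_j=x\mid Y=y)$. For $\gamma>0$, define
$$E_0=\mathcal G\cap\big\{b_{\mathbf i}(Y)\ne b_{\mathbf i}(Y^*),\ \ p_{\mathbf j}(\bar X_{\mathbf j}|Y)\ge\gamma,\ \ p_{\mathbf j}(\bar X_{\mathbf j}|Y^*)\ge\gamma\big\}.$$
The expected number of $j$ with $p_j(\bar X_j|Y)<\gamma$ is at most $k|\mathcal X|\gamma$. By (10), (11) and the equality in law above,
$$P(E_0)\ge\eta\theta/4-2M\rho|\mathcal X|\gamma.$$
Fix $\gamma$ so that this is at least $\eta\theta/8$. Put $E=E_0\cap\{X_{\mathbf j}=\bar X_{\mathbf j}\}$. Conditional independence gives
$$P(E)\ge\gamma\eta\theta/8.\tag{12}$$

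Given $X_j$, the output $Y_j$ is independent of $(S,Y_{-j})$. So if $y$ and $y^*$ differ only at $j$, and both $p_j(x|y)$ and $p_j(x|y^*)$ are at least $\gamma$, then
$$P(S=s,X_j=x\mid Y=y)=p_j(x|y)\,P(S=s\mid X_j=x,Y=y^*)\le\gamma^{-1}P(S=s\mid Y=y^*).$$
Average this over the values of $(\mathbf i,\bar X,Y,Y^*)$ in $E_0$. Since $(\mathbf i,Y^*)$ has the law of $(\mathbf i,Y)$, we get, for every set $\mathcal B$,
$$P\big(E,\ (\mathbf i,S,Y^*)\in\mathcal B\big)\le\gamma^{-1}P\big((\mathbf i,S,Y)\in\mathcal B\big).\tag{13}$$

**Step 4: revealing most of the source forces a match.** Revealing a random set of coordinates is the pinning device used in [11].

Let $\nu_{\min}$ be the smallest entry of any member of $\mathcal N$, and fix $0<\varepsilon\le\nu_{\min}/2$. Let $T\subseteq[n]$ contain each index with probability $1-\zeta$, independently across indices and of everything else. We choose $\zeta>0$ below. Conditional laws with random indices mean the fixed-index conditional laws of $(S,X,Y)$, evaluated at those indices.

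Let $\beta$ be the law of $S_{\mathbf i}$ given $(S_{T\setminus\{\mathbf i\}},Y)$. On $E$, let $\beta^*$ be the same conditional law evaluated at $(S_{T\setminus\{\mathbf i\}},Y^*)$. It is defined almost surely on $E$, by (13).

*The two beliefs are close to their nominal values.* Put
$$e_i(t)=\mathbb E\,D\big(P_{S_i|S_{T_t\setminus\{i\}},Y}\,\|\,b_i(Y)\big),$$
where $T_t$ is an independent random set of density $t$. By convexity of divergence, $e_i$ is nondecreasing. Order the indices by independent uniform labels in $[0,1]$. The chain rule in this order gives
$$\mathbb E\,D\big(P_{S|Y}\|b(Y)^\otimes\big)=\sum_i\int_0^1e_i(t)\,dt\ge\zeta\sum_ie_i(1-\zeta).$$
Use (5), Pinsker's inequality, and (13) for each value of $T$. For fixed $\zeta$ we obtain
$$P\big(\|\beta-b_{\mathbf i}(Y)\|>\varepsilon\big)\to0,\qquad P\big(E,\ \|\beta^*-b_{\mathbf i}(Y^*)\|>\varepsilon\big)\to0.\tag{14}$$

*Most predictive laws are close to channel rows.* For each fixed $T$,
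$$\begin{aligned}\sum_j\mathbb E\,D\big(\widetilde W_{X_j}\|P_{Y_j|S_T,Y_{-j}}\big)&=\sum_jH(Y_j|S_T,Y_{-j})-H(Y|X)\\&\le I(X;Y|S_T)\le I(X;Y|S)+|T^c|\ln|\mathcal S|.\end{aligned}$$
Hence the set $Z=\{j:\|P_{Y_j|S_T,Y_{-j}}-\widetilde W_{X_j}\|>\varepsilon\}$ satisfies
$$\mathbb E|Z|\le2\varepsilon^{-2}\zeta n\ln|\mathcal S|+o(n).$$

For a symbol $s\in\mathcal S$ with $\beta(s)>0$, let $R_s$ be the law of $Y_{\mathbf j}$ given $S_{T\setminus\{\mathbf i\}}$, $Y_{-\mathbf j}$ and $S_{\mathbf i}=s$. Say that an input $x\in\mathcal X$ *explains* $s$ if
$$\beta(s)>0,\qquad W(Y_{\mathbf j}|x)>0,\qquad\|R_s-\widetilde W_x\|\le\varepsilon.$$
If $\mathbf i\in T$ and $\mathbf j\notin Z$, then $X_{\mathbf j}$ explains $S_{\mathbf i}$. So (11) gives
$$q:=P\big(\mathcal G,\ X_{\mathbf j}\text{ does not explain }S_{\mathbf i}\big)\le\zeta+2M\varepsilon^{-2}\zeta\ln|\mathcal S|+o(1).\tag{15}$$

The event $\mathcal G$, the belief $\beta$ and the set of explained symbols are functions of $(\mathbf i,T,\bar X,Y,S_{T\setminus\{\mathbf i\}})$. Given these variables, $S_{\mathbf i}$ has law $\beta$. If $\|\beta-b_{\mathbf i}(Y)\|\le\varepsilon$, every entry of $\beta$ is at least $\nu_{\min}/2$. Therefore
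$$P\big(\mathcal G,\ \|\beta-b_{\mathbf i}(Y)\|\le\varepsilon,\ \text{some symbol is unexplained}\big)\le2q/\nu_{\min}.\tag{16}$$

*The contradiction.* Choose $\zeta$ small and then $n$ large. The events in (14)–(16) then have total probability below the constant in (12). So some outcome of positive probability in $E$ avoids all of them. At this outcome write
$$\nu=b_{\mathbf i}(Y),\quad\nu'=b_{\mathbf i}(Y^*),\quad y=Y_{\mathbf j},\quad y'=Y^*_{\mathbf j},\quad s_0=S_{\mathbf i}.$$
We have $\nu\ne\nu'$, $\|\beta-\nu\|\le\varepsilon$ and $\|\beta^*-\nu'\|\le\varepsilon$. Every $s$ is explained by some input $x_s$. We may take $x_{s_0}=X_{\mathbf j}=\bar X_{\mathbf j}$, so that $W(y'|x_{s_0})>0$. Bayes' rule gives
$$\frac{\beta^*(s)}{\beta(s)}=\kappa\,\frac{R_s(y')}{R_s(y)}\qquad(s\in\mathcal S),\tag{17}$$
with $\kappa>0$ independent of $s$.

Now let $\varepsilon\to0$, with the corresponding $n\to\infty$. Pass to a subsequence on which $\nu,\nu',y,y',s_0$ and $(x_s)$ are constant. Then $\beta\to\nu$, $\beta^*\to\nu'$ and $R_s\to W_{x_s}$. Equation (17) at $s_0$ shows that $\kappa$ has a finite positive limit. The limit of (17) is then (1), contrary to hypothesis. This proves (8).

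**Step 5: decoding.** Put $B=b(Y)$. Since $B$ and $b(Y^{[k]})$ are conditionally independent given $X$, (8) and Fano's inequality give $H(B|X)=o(n)$. By (5),
$$I(S;Y|B)=H(S|B)-H(S|Y)\le\mathbb E\,D(P_{S|Y}\|B^\otimes)=o(n).$$
As $B$ is a function of $Y$, it follows that
$$I(X;Y|B)\le I(S;Y|B)+I(X;Y|S)=o(n).$$

Again let $\bar X$ be a conditionally independent copy of $X$ given $Y$. Then $I(X,\bar X;Y|B)\le2I(X;Y|B)=o(n)$, and so
$$\mathbb E\,D\Big(P_{Y|X,\bar X}\,\Big\|\,\prod_j\widetilde W_{X_j}\Big)=I(\bar X;Y|X)\le H(B|X)+I(\bar X;Y|X,B)=o(n).$$
By symmetry, the same holds with $X$ and $\bar X$ exchanged. The rows of $W$ are distinct, so (6) gives $\sum_jP(X_j\ne\bar X_j)=o(n)$. Finally, $H(X_j|Y)\le H(X_j|\bar X_j)$, and Fano's inequality completes the proof. ∎

## 4. The converse

Assume that $\lambda>0$ and that $(W,\mathcal N)$ is unmatched. If $V=0$, the bound $\hat\Phi_n\le\Phi(c)$ suffices, so assume $V>0$. Merge identical rows of $W$; this changes none of the quantities involved.

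As in [6], we test one code on nearby channels. Here we need channels whose typical behaviour has probability almost as small as $n^{-1/2}$ under $W$.

**Step 1: a loss variable.** Fix an encoder. Choose a cell index $A_i=A_i(Y)$ that attains $\hat u(P_{S_i|Y})$. These functions of $Y$ stay fixed when we change measure below. Put
$$L=\sum_i\ln\frac{\nu_{A_i}(S_i)}{\mu(S_i)},\qquad g=\frac1\lambda\sum_ig_{A_i},\qquad G=kC+\sum_j\xi(X_j,Y_j)-L+g.$$
This compares channel and source information densities, in the spirit of [8]. Uniformly over outcomes, $|G|=O(n)$. By (4) and $kC\le nc$,
$$\sum_i\mathbb E\,\hat u(P_{S_i|Y})\le n\Phi(c)-\lambda\,\mathbb EG.\tag{18}$$
Since $C_x\le C$ and $g\ge0$,
$$\mathbb Ee^{-G}\le\sum_{s,x,y}P(x|s)\,Q^k(y)\prod_i\nu_{A_i(y)}(s_i)=1.\tag{19}$$

By (18), it suffices to rule out the following situation. For some $\varepsilon\in(0,1)$ and infinitely many $n$, there is an encoder with
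$$\mathbb EG\le(1-\varepsilon)\sqrt{kV\ln n}.$$
Suppose that this happens.

**Step 2: fixing the input type.** The types of $X$ with probability below $n^{-|\mathcal X|-2}$ have total probability $O(n^{-2})$. So there is a type $\tau$ of probability at least $n^{-|\mathcal X|-2}$ such that the law $P_0$ obtained by conditioning on it satisfies
$$\mathbb E_0G\le(1-\varepsilon)\sqrt{kV\ln n}+1.\tag{20}$$
Under $P_0$ the channel is still $W$, and $D(P_{0,S}\|\mu^n)=O(\ln n)$. By (19) and Jensen's inequality, the negative part of $G$ satisfies
$$\mathbb E_0G^-\le\ln(1+\mathbb E_0e^{-G})=O(\ln n).$$
Hence
$$\mathbb E_0|G|=O(\sqrt{n\ln n}).\tag{21}$$

For small $t\ge0$, define a channel with the same support as $W$ by
$$W_t(y|x)=W(y|x)\big(1-t\,\xi(x,y)\big).$$
Let $P_t$ have the same law of $(S,X)$ as $P_0$, and channel $W_t$. Then
$$\frac{dP_t}{dP_0}=e^{\Lambda_t},\qquad\Lambda_t=\sum_j\ln\big(1-t\,\xi(X_j,Y_j)\big).$$

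Write $J_t=\mathbb E_tD(P_{t,S|Y}\|\prod_i\nu_{A_i})$. Directly from the definitions,
$$\mathbb E_tL=I_t(S;Y)+D(P_{0,S}\|\mu^n)-J_t,\tag{22}$$
$$\mathbb E_t\ln\frac{W^k(Y|X)}{Q^k(Y)}=I_t(X;Y)+D(P_{t,Y}\|Q^k)-\mathbb E_t\Lambda_t.$$
Since $I_t(X;Y)-I_t(S;Y)=I_t(X;Y|S)$, these give
$$\begin{aligned}&\mathbb E_tG+\mathbb E_t\Lambda_t+D(P_{0,S}\|\mu^n)\\&\qquad=k\sum_x\tau(x)(C-C_x)+D(P_{t,Y}\|Q^k)+I_t(X;Y|S)+J_t+\mathbb E_tg.\end{aligned}\tag{23}$$
All five terms on the right are nonnegative.

At $t=0$ they are all $o(n)$. Also $D(P_{0,Y}\|Q^k)\ge kD(\tau W\|Q)$. So every limit point of $\tau$ achieves capacity, and
$$V_\tau:=\sum_x\tau(x)V_x\ge V-o(1).$$

**Step 3: the code remains nearly optimal on $W_t$.** Set
$$t_n=\Big(1-\frac\varepsilon2\Big)\sqrt{\frac{\ln n}{kV_\tau}}.$$
The following estimates are uniform in $t\in[0,t_n]$. Under $P_t$, given $X$, the variable $\Lambda_t$ is a sum of independent terms. Its variance is $O(kt^2)=O(\ln n)$, and its mean is
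$$\tfrac12kt^2V_\tau+O(kt^3)\le\big(\tfrac12-\tfrac{3\varepsilon}8\big)\ln n+o(1).$$
Chebyshev's inequality gives $P_t\big(\Lambda_t>(\frac12-\frac\varepsilon4)\ln n\big)=O(1/\ln n)$. With (21), this yields
$$\mathbb E_t|G|\le n^{1/2-\varepsilon/4}\,\mathbb E_0|G|+O(n/\ln n)=o(n).$$
So every term on the right of (23) is $o(n)$, uniformly on $[0,t_n]$.

**Step 4: decodability on $W_t$.** We claim that
$$\sup_{0\le t\le t_n}\sum_jH_t(X_j|Y)=o(n).\tag{24}$$
Take any sequence $t=t(n)\in[0,t_n]$. Any subsequence has a further subsequence on which the limits $p_a=\lim\frac1n\sum_iP_t(A_i=a)$ exist. Work on it.

Since $J_t=o(n)$, Pinsker's inequality gives
$$\frac1n\sum_iP_t(S_i=s,\ A_i=a)\to p_a\nu_a(s).$$
Three facts follow.

- $\sum p_a\nu_a=\mu$, because $D(P_{0,S}\|\mu^n)=o(n)$.
- $\sum p_ag_a=0$, because $\mathbb E_tg=o(n)$.
- $\sum p_aD(\nu_a\|\mu)=\lim\mathbb E_tL/n=c$, because $\mathbb E_tL=kC-ktV_\tau+\mathbb E_tg-\mathbb E_tG$.

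By Lemma 3, $(p_a,\nu_a)$ is an optimal splitting. So $\nu_a\in\mathcal N$ whenever $p_a>0$.

Define $b_i(Y)=\nu_{A_i}$ if this belief is in $\mathcal N$, and let $b_i(Y)$ be a fixed member of $\mathcal N$ otherwise. This changes $o(n)$ coordinates in expectation. The finitely many beliefs involved have full support, so replacing $\prod_i\nu_{A_i}$ by $b(Y)^\otimes$ changes $J_t$ by $o(n)$. Thus (5) holds under $P_t$, and Theorem 4 proves (24).

**Step 5: information barely decreases along $W_t$.** We use a form of the GEXIT derivative identity [12]. Let $\psi_t=\partial_t\ln W_t=-\xi/(1-t\xi)$, which is uniformly bounded on the support of $W$. Differentiating the finite sum that defines $H_t(X|Y)$ gives
$$\frac d{dt}H_t(X|Y)=-\sum_j\mathbb E_t\big[\psi_t(X_j,Y_j)\ln P_t(X|Y)\big].$$
Factor $P_t(X|Y)=P_t(X_j|Y)\,P_t(X_{-j}|X_j,Y_{-j})$. The second factor contributes nothing to the $j$th term, because $\mathbb E_t[\psi_t(X_j,Y_j)\mid X,Y_{-j}]=0$. By (24),
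$$\Big|\frac d{dt}H_t(X|Y)\Big|\le\max|\psi_t|\sum_jH_t(X_j|Y)=o(n)$$
uniformly on $[0,t_n]$. The law of $X$ does not depend on $t$, so
$$I_0(X;Y)\le I_{t_n}(X;Y)+o(nt_n).$$

On the other hand, $D(W_t(\cdot|x)\|Q)=C_x-tV_x+O(t^2)$. Therefore
$$I_{t_n}(X;Y)\le k\sum_x\tau(x)D(W_{t_n}(\cdot|x)\|Q)\le kC-kt_nV_\tau+O(\ln n).$$
Combining these bounds with (22) and $I_0(S;Y)\le I_0(X;Y)$ gives
$$\mathbb E_0G\ge kC-\mathbb E_0L\ge kC-I_0(X;Y)-O(\ln n)\ge\Big(1-\frac\varepsilon2-o(1)\Big)\sqrt{kV\ln n}.$$
This contradicts (20). Hence
$$\hat\Phi_n\le\Phi(c)-\big(\lambda\sqrt{\rho V}-o(1)\big)\sqrt{\ln n/n}.\qquad∎$$

## 5. Achievability

This section makes no assumption on $\lambda$ or on matching. Put
$$r_n=kC-\sqrt{kV\ln n},\qquad c_n=r_n/n.$$
We prove
$$\Phi_n\ge\Phi(c_n)-O(n^{-1/2}).\tag{25}$$
Since $0\le c-c_n=\sqrt{\rho V\ln n/n}+O(1/n)$, this implies Theorem 1(a).

Because $u$ can be discontinuous, the receiver's actual beliefs must land in the interiors of the intended cells. We aim for points at distance of order $n^{-1/2}$ or more from the cell boundaries, and control the beliefs to within $O(1/n)$.

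**Step 1: a channel code with concentrated posteriors.**

**Lemma 6.** Let a message $M$ have any law $\pi$ on a set of size $m\le e^{r_n}/n^3$. There is a channel encoding such that, with probability $1-O(n^{-1/2})$, the posterior probability of the true message is at least $1-1/n$.

*Proof.* Draw all codeword letters independently from a capacity-achieving law attaining $V$. For a message $w$ with codeword $x(w)$, put $e_w=W^k(Y|x(w))/Q^k(Y)$.

The variable $\ln e_M$ is a sum of $k$ bounded i.i.d. variables with mean $C$ and variance $V$. By the Berry–Esseen theorem, $P(\ln e_M<r_n)=O(n^{-1/2})$. If $V=0$, this probability is zero.

For $w\ne M$ we have $\mathbb E[e_w\mid M,Y]=1$. So $\sum_{w\ne M}\pi(w)e_w\le n$ except with probability at most $1/n$. Also $\pi(M)\ge1/(nm)$ except with probability at most $1/n$.

Outside these three events, the posterior odds against $M$ are at most $n^2me^{-r_n}\le1/n$. Some fixed codebook does at least as well as the average. ∎

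**Step 2: a target joint type.** For a source type $\theta$, put
$$\eta=\eta(\theta)=\frac{\|\theta-\mu\|+|\mathcal A|\,n^{-1/2}}{\min_s\mu(s)}.$$
Then $\eta\ge n^{-1/2}$. For the type of $S$, we have $\mathbb E\eta=O(n^{-1/2})$.

Let $K\ge1$ be a constant, fixed below. Call $\theta$ *good* if $\eta\le\min\{1,c/(2K)\}$. The type of $S$ is good except with exponentially small probability.

Fix an interior point $z_a$ of each cell. For a good $\theta$ and large $n$, take an optimal splitting $(p_a,\beta_a)$ for $\Phi(c_n-K\eta)$, with $\beta_a\in\Pi_a$ as in Section 2. Define integer vectors
$$N_a(s)=\big\lfloor n(1-\eta)p_a\beta_a(s)+\sqrt n\,z_a(s)\big\rfloor\quad(a\in\mathcal A),\qquad N_0=n\theta-\sum_{a\in\mathcal A}N_a,$$
where $0$ is an extra label. The definition of $\eta$ gives $N_0\ge0$. For large $n$ we have $N_a\ge n(1-\eta)p_a\beta_a$ coordinatewise, and hence
$$\|N_0\|+\sum_{a\in\mathcal A}\big\|N_a-n(1-\eta)p_a\beta_a\big\|=n\eta.\tag{26}$$
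Thus $N/n$ is a joint type on $\mathcal S\times(\mathcal A\cup\{0\})$ with first marginal $\theta$. Put $\bar\beta_a=N_a/\|N_a\|$ for each label that occurs. This joint type has three properties.

*Margin.* The cone generated by $\Pi_a$ contains a ball around $z_a$ and is closed under addition. So it contains a ball of radius $\omega\sqrt n$ around $N_a$, for a constant $\omega>0$ and all large $n$. Since $\|N_a\|\le n$, every belief at distance less than $\omega/\sqrt n$ from $\bar\beta_a$ lies in the interior of $\Pi_a$.

*Information.* The map $w\mapsto\|w\|H(w/\|w\|)$ is nondecreasing in each coordinate of $w\ge0$. Also $H(\theta)\le H(\mu)+O(\eta)$, by concavity at the interior point $\mu$. So the mutual information $I_N$ of the joint type satisfies
$$I_N\le H(\theta)-(1-\eta)\sum_ap_aH(\beta_a)\le c_n-K\eta+K_0\eta,$$
where $K_0\ge0$ depends only on $\mu$. Taking $K=K_0+1$ gives
$$nI_N\le r_n-\sqrt n.\tag{27}$$

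*Payoff.* The concave function $\Phi$ is Lipschitz on $[c/4,c]$. By (26),
$$\sum_{a\in\mathcal A}\frac{\|N_a\|}{n}f_a(\bar\beta_a)\ge\Phi(c_n-K\eta)-O(\eta)\ge\Phi(c_n)-O(\eta).\tag{28}$$

**Step 3: the source code.** We use a fixed-type version of the likelihood encoder [13]. For each good $\theta$, draw $m_0=\lceil e^{r_n-\sqrt n/2}\rceil$ independent words. Each is uniform among the words containing $\|N_a\|$ copies of each label $a$.

For a source sequence $s$ of type $\theta$, let $Z(s)$ count the words whose joint type with $s$ is $N/n$. Then $Z(s)$ is binomial with parameters $(m_0,q)$, where $q$ does not depend on $s$. Standard type counting gives
$$q\ge(n+1)^{-|\mathcal S|(|\mathcal A|+1)}e^{-nI_N}.$$

Consider the *ideal law* that picks a word index uniformly, and then picks $S$ uniformly among the sequences having joint type $N/n$ with that word. Its source marginal has density $Z(s)/(m_0q)$ with respect to the uniform law on the type class of $\theta$. The expected $\ell_1$ distance between these two source laws is therefore at most $(m_0q)^{-1/2}$. By (27), this is at most $e^{-\sqrt n/5}$ for large $n$. Fix words that attain this bound.

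The actual encoder chooses uniformly one of the $Z(S)$ compatible indices. Its message $M$ consists of $\theta$ and this index. If $\theta$ is not good, or if $Z(S)=0$, it sends a dummy message. There are at most $1+(n+1)^{|\mathcal S|}m_0\le e^{r_n}/n^3$ messages, so we can transmit $M$ using Lemma 6.

**Step 4: the receiver's beliefs.** Given a good $\theta$, the actual source is uniform on its type class. The actual and ideal laws of $(S,M)$ use the same kernel from $S$ to $M$. They are therefore within $e^{-\sqrt n/5}$ in $\ell_1$. In particular, the dummy message has probability $O(e^{-\sqrt n/5})$.

Let $a_i(M)$ be the $i$th letter of the selected word. Under the ideal law, symmetry gives $P_{S_i|M}=\bar\beta_{a_i(M)}$ exactly. For any two joint laws $P,P'$,
$$\sum_wP(M=w)\,\|P_{S_i|M=w}-P'_{S_i|M=w}\|\le2\|P-P'\|.$$
So, for each $i$, outside an event of probability $O(ne^{-\sqrt n/5})$, the message is not the dummy and the actual law satisfies
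$$\|P_{S_i|M}-\bar\beta_{a_i(M)}\|\le1/n.$$

Now $P_{S_i|Y}=\sum_wP(M=w|Y)\,P_{S_i|M=w}$. By Lemma 6, for each $i$,
$$\|P_{S_i|Y}-\bar\beta_{a_i(M)}\|\le3/n$$
except with probability $O(n^{-1/2})$. When this holds and $a=a_i(M)\ne0$, the margin property gives
$$u(P_{S_i|Y})=f_a(\bar\beta_a)+O(1/n).$$

By (26), the label $0$ occupies at most a fraction $\eta$ of the coordinates. Utilities are bounded, so averaging over $i$ and using (28) gives
$$\Phi_n\ge\Phi(c_n)-O(\mathbb E\eta)-O(n^{-1/2}).$$
This is (25). Together with Sections 2 and 4, it proves Theorem 1. ∎
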